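\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Ham}{{\rm Ham}}
\newcommand{\Symp}{{\rm Symp}}
\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{rmk}[theorem]{Remark}

\begin{document}

\title[Non-perfect groups of symplectomorphisms]
{Non-perfect groups of symplectomorphisms\\ of the ball and its exterior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns groups of symplectomorphisms of open manifolds, with no
condition on supports. We prove that for every $n\geqslant 2$, the group
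$\Symp_0(U)$ is not perfect when $U$ is an open ball in $\R^{2n}$ or the
complement of a closed ball. In fact it maps onto the group of real sequences
modulo bounded sequences. It follows that McDuff's perfectness theorem for volume
forms on Euclidean space fails for symplectic forms in all these dimensions, both
in finite and in infinite volume. We also find infinitely many independent
quasi-morphisms on these groups. The case of the standard $\R^{2n}$ is not
decided here; we show that the twists which serve as our examples are products of
two commutators there.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Results on perfectness}
Our aim is to give an obstruction to writing a symplectomorphism of an open
manifold as a product of commutators. For a symplectic manifold $(U,\omega)$, let
$\Symp(U)$ be the group of all its symplectomorphisms. Let $\Symp_0(U)$ and
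$\Ham(U)$ be the subgroups of time-1 maps of smooth symplectic and Hamiltonian
isotopies respectively. These two subgroups agree if $H^1(U;\R)=0$. Nothing is
assumed about supports or about the behavior at infinity. We write $\Ham_c(U)$
for the subgroup generated by compactly supported Hamiltonians.

The compactly supported theory goes back to Banyaga \cite{Ban}: for connected open
$U$, the commutator subgroup of $\Ham_c(U)$ is the kernel of the Calabi
homomorphism. Once the support condition is dropped, the integral defining this
homomorphism has no meaning, and one might expect a perfect group. This is what
happens for volume forms. McDuff \cite{Mc80} proved that for $m\geqslant3$, the
group of all diffeomorphisms of $\R^m$ preserving a given volume form is perfect,
whether the total volume is finite or infinite. The symplectic counterpart is the
following

\begin{question}\label{main-question}
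Let $\omega$ be a symplectic form on $\R^{2n}$. Is $\Symp_0(\R^{2n},\omega)$
perfect?
\end{question}

For the standard form, this is recorded as an open problem in \cite{Gi}. For $n=1$
and finite area, Cristofaro-Gardiner, Humili\`ere and Seyfaddini gave a negative
answer (Corollary 1.9 in \cite{CHS}). Their proof rests on periodic Floer
homology, which is special to surfaces. We know of no earlier answer for any form
with $n\geqslant 2$.

Give $\R^{2n}=\C^n$ the standard form, and put
$$B=\{\pi|z|^2<1\},\qquad X=\{\pi|z|^2>1\},\qquad
T_a=\{\pi|z_1|^2=\cdots=\pi|z_n|^2=a\}.$$
Whenever $X$ is mentioned, we assume that $n\geqslant2$. To $B$ and $X$ we attach
the open intervals
$$I_B=\Big(\frac1{n+1},\frac1n\Big),\qquad I_X=\Big(\frac1n,\frac1{n-1}\Big).$$

\begin{definition}\label{admissible}
Let $\Omega$ be $B$ or $X$. An open subset $U\subset\Omega$ is called admissible
if there is an open interval $J\subset I_\Omega$ with an endpoint $a_*$ such that
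$T_a\subset U$ for all $a\in J$, while $T_{a_*}\cap U=\emptyset$.
\end{definition}

The sets $B$ and $X$ are admissible, with $a_*=1/n$. So are the polydisc
$\{\pi|z_j|^2<1/n \text{ for all } j\}$ and every ellipsoid
$\{\sum\pi|z_j|^2/c_j<1\}$ with $\max c_j=1$ and $\sum 1/c_j<n+1$.

\begin{definition}\label{group}
We denote by $\G(U)$ the group of all $\phi\in\Symp(U)$ such that for every
compact $K\subset U$, some element of $\Ham_c(U)$ agrees with $\phi$ on $K$.
\end{definition}

We have $\Ham(U)\subset\G(U)$, since a Hamiltonian can be cut off away from the
trajectory of $K$. Write $\R^\N/\ell^\infty$ for the additive group of real
sequences modulo the bounded ones. Our main result is

\begin{theorem}\label{main}
For every admissible set $U$ there is a homomorphism
$$\Phi:\G(U)\to\R^\N/\ell^\infty$$
which vanishes on $\Ham_c(U)$ and maps $\Ham(U)$ onto $\R^\N/\ell^\infty$. In
particular, $\Symp_0(B)$ and $\Symp_0(X)$ are not perfect.
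\end{theorem}

Thus neither case of McDuff's theorem carries over to symplectic forms.

\begin{cor}\label{forms}
For every $n\geqslant2$ there are symplectic forms $\omega$ on $\R^{2n}$, one of
finite volume and one of infinite volume, for which $\Symp_0(\R^{2n},\omega)$ is
not perfect.
\end{cor}

\begin{proof}
The ball $B$ gives the first form. For the second, remove from $X$ the positive
real half of the $z_1$-axis. What remains is open and has infinite volume. It is
diffeomorphic to $(S^{2n-1}\setminus\{pt\})\times\R\cong\R^{2n}$. It is
admissible, because no torus $T_a$ meets the $z_1$-axis.
\end{proof}

In dimension four there is no need to pass to the identity component.

\begin{cor}\label{four}
The group of all symplectomorphisms of the open ball in $\R^4$ is not perfect.
\end{cor}

\begin{proof}
By McDuff \cite{Mc91}, the space of symplectic embeddings of a closed ball into
an open ball in $\R^4$ is connected. The isotopy extension theorem therefore gives
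$\Symp(B)=\G(B)$, and Theorem \ref{main} applies.
\end{proof}

The proof also produces explicit elements outside the commutator subgroup.

\begin{cor}\label{twists}
Let $\Omega$ be $B$ or $X$, and let $\phi$ be the time-1 map of a smooth
Hamiltonian $h(\pi|z|^2)$ on $\Omega$. If $h(r)$ is unbounded as $r\to1$, then
$\phi$ is not a product of commutators in $\G(\Omega)$.
\end{cor}

\subsection{Results on quasi-morphisms and on the standard $\R^{2n}$}
Recall that a real function $q$ on a group is a quasi-morphism if its defect
$\sup|q(\phi\psi)-q(\phi)-q(\psi)|$ is finite. It is homogeneous if
$q(\phi^k)=kq(\phi)$ for all $k\in\Z$. The components of $\Phi$ are
quasi-morphisms with a common bound on their defects. They also give information
about compactly supported maps, on which $\Phi$ itself vanishes.

\begin{theorem}\label{qm}
Let $U$ be admissible. Then $\G(U)$ carries a continuum of homogeneous
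quasi-morphisms whose restrictions to the commutator subgroup of $\Ham_c(U)$ are
linearly independent. In particular, some elements of this subgroup have positive
stable commutator length in $\G(U)$.
\end{theorem}

\begin{rmk}\label{credit}\rm
Several ideas below are borrowed. The passage from a field summand of quantum
homology to a quasi-morphism is due to Entov and Polterovich \cite{EP03,EP08}.
Biran, Entov and Polterovich \cite{BEP} obtained a family of quasi-morphisms on
$\Ham_c(B)$ by rescaling $B$ inside $\C P^n$. The field summand of a blow-up was
found by McDuff (see \cite{EP08,Mc09}), and Lanzat \cite{La} constructed
quasi-morphisms for non-closed convex manifolds. Uniform bounds for Lagrangian
spectral norms appear in \cite{KS}. Quasi-morphisms which depend, up to a bounded
error, only on the image of a Lagrangian were used by Khanevsky \cite{Kh} and
Seyfaddini \cite{Se}. Detecting an infinite twist through a sequence of spectral
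invariants is the strategy of \cite{CHS,CHMSS,PS} on surfaces.

The additional step taken here is the removal of the support condition in higher
dimensions. It relies on the observation that the ambiguity caused by a cut-off
is, up to a bounded error, an affine function of the parameter $a$. For $X$ it
also requires a bound on the defect which does not depend on the size of the
support.
\end{rmk}

We do not answer Question \ref{main-question} for the standard form. The next
statement, to be compared with Corollary \ref{twists}, shows that twists cannot
give a negative answer there.

\begin{prop}\label{standard}
Let $n\geqslant2$. For every smooth function $h$, the time-1 map of
$h(\pi|z_1|^2,\dots,\pi|z_n|^2)$ is a product of two commutators in
$\Symp(\R^{2n})$.
\end{prop}

\smallskip

\noindent\textbf{Organization of the paper:}

\smallskip

\noindent In Section \ref{proof} we establish a general criterion for
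non-perfectness and deduce Theorem \ref{main} and Corollary \ref{twists} from it.
Section \ref{further} contains the proofs of Theorem \ref{qm} and Proposition
\ref{standard}.

\section{Proof of Theorem \ref{main} and a generalization}\label{proof}

We begin with Theorem \ref{criterion}, which makes sense on any open symplectic
manifold. We then verify its hypothesis for admissible sets by means of
Lagrangian spectral invariants.

Let $\cH(U)$ be the set of smooth compactly supported functions on
$[0,1]\times U$. Our convention is $\omega(X_H,\cdot)=-dH$, and $\phi^t_H$ is the
flow of $X_H$. The set $\cH(U)$ is a group, with product and inverse
$$(F\#G)_t=F_t+G_t\circ(\phi_F^t)^{-1},\qquad \overline F_t=-F_t\circ\phi_F^t.$$
These Hamiltonians generate $\phi^t_F\phi^t_G$ and $(\phi_F^t)^{-1}$.

Let $J$ be a bounded open interval, and let $\{L_a\}_{a\in J}$ be pairwise
disjoint non-empty compact subsets of $U$. We assume that
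$L_{J'}:=\bigcup_{a\in J'}L_a$ is compact for every compact interval
$J'\subset J$.

\begin{definition}\label{family}
A spectral family for $\{L_a\}$ is a family of functions $\ell_a:\cH(U)\to\R$,
$a\in J$, with the following properties.

\smallskip

\noindent{\rm(a)} There is a constant $D$ such that
$|\ell_a(F\#G)-\ell_a(F)-\ell_a(G)|\leqslant D$ for all $a$, $F$ and $G$.

\noindent{\rm(b)} We have $|\ell_a(H)|\leqslant\max|H|$. If $H$ equals a constant
$c$ on $[0,1]\times L_a$, then $\ell_a(H)=c$.

\noindent{\rm(c)} If $J'\subset J$ is a compact interval and $\phi^1_H$ fixes
$L_{J'}$ pointwise, then $a\mapsto\ell_a(H)$ is an affine function on $J'$.
\end{definition}

\begin{theorem}\label{criterion}
Suppose that $\{L_a\}$ has a spectral family. Let $a_1,a_2,\ldots\in J$ be
distinct, and suppose that each compact subset of $U$ meets only finitely many
$L_{a_k}$. Then there is a homomorphism $\Phi:\G(U)\to\R^\N/\ell^\infty$ which
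vanishes on $\Ham_c(U)$ and maps $\Ham(U)$ onto $\R^\N/\ell^\infty$.
\end{theorem}

\begin{proof}
Fix two distinct numbers $b,b'\in J$ which are not among the $a_k$. For $a\in J$
write $a=(1-\sigma_a)b+\sigma_ab'$, and define
\begin{equation}\label{nu}
\nu_a(H)=\ell_a(H)-(1-\sigma_a)\ell_b(H)-\sigma_a\ell_{b'}(H).
\end{equation}
Since $J$ is bounded, $C:=\sup_a(1+|1-\sigma_a|+|\sigma_a|)$ is finite. By (a),
each $\nu_a$ is a quasi-morphism on $\cH(U)$ of defect at most $CD$.

Let $J_a$ be the smallest interval containing $a$, $b$ and $b'$, and let $K_a$ be
the compact set $L_{J_a}$. The combination (\ref{nu}) annihilates affine
functions, so (c) gives
\begin{equation}\label{vanish}
\phi_H^1=id\ \text{ on }K_a\quad\Longrightarrow\quad\nu_a(H)=0.
\end{equation}
Suppose that $\phi_F^1=\phi_G^1$ on $K_a$. Then (\ref{vanish}) applies to
$\overline F\#G$. As $G=F\#(\overline F\#G)$, we obtain
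\begin{equation}\label{choice}
|\nu_a(F)-\nu_a(G)|\leqslant CD.
\end{equation}

For each $\phi\in\G(U)$ and $a\in J$, choose $H\in\cH(U)$ with $\phi^1_H=\phi$ on
$K_a$, and set
$$q_a(\phi)=\nu_a(H).$$
By (\ref{choice}), any other choice changes this number by at most $CD$.

Given $\phi,\psi\in\G(U)$, take $G$ with $\phi_G^1=\psi$ on $K_a$, and $F$ with
$\phi_F^1=\phi$ on $K_a\cup\psi(K_a)$. Then $\phi^1_{F\#G}=\phi\psi$ on $K_a$.
Using (\ref{choice}) three times and the defect bound for $\nu_a$ once, we get
\begin{equation}\label{defect}
|q_a(\phi\psi)-q_a(\phi)-q_a(\psi)|\leqslant4CD.
\end{equation}
The right hand side does not depend on $a$. Hence
$$\Phi(\phi):=\big(q_{a_k}(\phi)\big)_{k\in\N}\ \bmod\ \ell^\infty$$
is a homomorphism. For $H\in\cH(U)$, property (b) gives
$|q_a(\phi^1_H)|\leqslant C\max|H|+CD$ for all $a$. So $\Phi$ vanishes on
$\Ham_c(U)$.

It remains to prove surjectivity. Choose a locally finite family of pairwise
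disjoint, relatively compact open sets $V_k\supset L_{a_k}$, all disjoint from
$L_b\cup L_{b'}$. Given real numbers $c_k$, choose a smooth function $H_k$ with
compact support in $V_k$ which equals $c_k$ on $L_{a_k}$. The sum $\sum_kH_k$ is
smooth, and its flow is complete because each non-constant trajectory stays in
the support of one $H_k$. Let $\phi\in\Ham(U)$ be its time-1 map.

For fixed $k$ and large $N$, the map $\phi$ agrees on $K_{a_k}$ with the time-1
map of $H_1+\cdots+H_N$. By (b), the value of $\nu_{a_k}$ on this finite sum is
$c_k$. Therefore $|q_{a_k}(\phi)-c_k|\leqslant CD$ for all $k$, so $\Phi(\phi)$
is the class of $(c_k)$.
\end{proof}

\smallskip

To construct spectral families we need some Floer theory, but only on closed
manifolds. Let $(M^{2n},\omega)$ be closed and connected, and let $L\subset M$ be
a Lagrangian torus of minimal Maslov number $2$. Assume that
\begin{equation}\label{monotone}
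\omega=\tfrac12\mu\ \text{ on }\pi_2(M,L),
\end{equation}
where $\mu$ is the Maslov index. Then $\omega=c_1$ on $\pi_2(M)$. We assume that
the minimal Chern number $N$ is finite.

All homology is taken with $\Z_2$ coefficients. The quantum homology
$QH(M)=H_*(M)\otimes\Z_2[s,s^{-1}]$, where $\deg s=-2N$, has a product $*$ of
degree $-2n$. The Lagrangian quantum homology $QH(L)$ of Biran and Cornea
\cite{BC} is an algebra over $\Z_2[t,t^{-1}]$, where $\deg t=-2$, with unit
$[L]$. It is a module over $QH(M)$. We denote the action by $\bullet$; the
variable $s$ acts as $t^N$.

Suppose that $QH(L)\neq0$. Let $\ell(H)$ be the Lagrangian spectral invariant of
the class $[L]$, and let $c(\alpha;H)$ be the Hamiltonian spectral invariant of a
non-zero homogeneous class $\alpha\in QH(M)$. Hamiltonians are not required to
have zero mean. We use the following known facts.

\begin{theorem}[Leclercq--Zapolsky \cite{LZ}]\label{LZ}
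For all $F,G,H\in\cH(M)$:

\smallskip

\noindent{\rm(i)} $|\ell(F)-\ell(G)|\leqslant\max|F-G|$.

\noindent{\rm(ii)} If $H$ equals a constant $c$ on $[0,1]\times L$, then
$\ell(H)=c$.

\noindent{\rm(iii)} $\ell(F\#G)\leqslant\ell(F)+\ell(G)$.

\noindent{\rm(iv)} $\ell(H)=\int_0^1H_t(\gamma(t))\,dt-\int_w\omega$ for some
trajectory $\gamma$ of $X_H$ with both endpoints on $L$, and some half-disc $w$
bounded by $\gamma$ and a path in $L$.

\noindent{\rm(v)} If $\alpha\bullet[L]=[L]$, then $\ell(H)\leqslant c(\alpha;H)$.
\end{theorem}

\begin{theorem}[see \cite{EP03,EP09}]\label{EP}
For non-zero homogeneous classes $\alpha,\beta\in QH(M)$:

\smallskip

\noindent{\rm(i)} $c(\alpha*\beta;F\#G)\leqslant c(\alpha;F)+c(\beta;G)$,
provided $\alpha*\beta\neq0$.

\noindent{\rm(ii)} If $\alpha=\sum\alpha_ks^k$ with $\alpha_k\in H_*(M)$, then
$c(\alpha;0)=\max\{-kN\mid\alpha_k\neq0\}$.

\noindent{\rm(iii)} $c(\alpha;\overline H)=-\inf c(\beta;H)$, where the infimum
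is over all $\beta$ of degree $2n-\deg\alpha$ such that $[pt]$ has non-zero
coefficient in $\alpha*\beta$.
\end{theorem}

The next lemma is the argument of \cite{EP03}. We repeat it because we need the
constant to depend only on the dimension.

\begin{lemma}\label{bound}
Suppose that $e\in QH_{2n}(M)$ is an idempotent with $e\bullet[L]=[L]$, and that
every non-zero homogeneous element of the ring $e*QH(M)$ is invertible in that
ring. Then
$$|\ell(F\#G)-\ell(F)-\ell(G)|\leqslant2n\qquad\text{for all }F,G\in\cH(M).$$
\end{lemma}

\begin{proof}
If $\alpha=\sum\alpha_ks^k$ is homogeneous and $\alpha_k\neq0$, then
$\deg\alpha+2kN=\deg\alpha_k\geqslant0$. So Theorem \ref{EP}(ii) gives
$c(\alpha;0)\leqslant\frac12\deg\alpha$.

Let $\beta$ have degree $0$, with $e*\beta\neq0$. The inverse $u$ of $e*\beta$ in
$e*QH(M)$ has degree $4n$ and satisfies $\beta*u=e$. Hence
$$c(e;G)\leqslant c(\beta;G)+c(u;0)\leqslant c(\beta;G)+2n.$$
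By Theorem \ref{EP}(iii) this implies $c(e;G)+c(e;\overline G)\leqslant2n$, and
Theorem \ref{LZ}(v) then gives $\ell(G)+\ell(\overline G)\leqslant2n$. Since
$F=(F\#G)\#\overline G$, two applications of Theorem \ref{LZ}(iii) yield
$$\ell(F)+\ell(G)\geqslant\ell(F\#G)\geqslant\ell(F)-\ell(\overline G)
\geqslant\ell(F)+\ell(G)-2n,$$
as required.
\end{proof}

We shall apply this to two kinds of pairs $(M,L)$. In both of them $L$ is the
torus $T_1$.

For the ball, take $M=\C P^n$ with lines of area $n+1$. The complement of a
hyperplane is the ball $\{\pi|z|^2<n+1\}$, and $T_1$ is the Clifford torus. It
satisfies (\ref{monotone}), and $QH(T_1)\neq0$ by \cite{BC}. Each non-zero
homogeneous element of $QH(\C P^n)$ is an integer power of the hyperplane class,
which is invertible. So Lemma \ref{bound} applies with $e=[\C P^n]$.

For the exterior we need closed manifolds which contain arbitrarily large pieces
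of $X$. Let $n\geqslant2$, let $R$ be a large integer, and let $Q_R$ be the open
cube $(-R,R)^{2n}$. Denote by $M_R$ the symplectic blow-up of the torus
$\R^{2n}/(2R\Z)^{2n}$ along the ball $\{\pi|z|^2\leqslant n-1\}$. It contains the
simply connected open set
$$W_R=\{z\in Q_R\mid\pi|z|^2>n-1\},$$
and $T_1\subset W_R$.

\begin{lemma}\label{blowup}
The pair $(M_R,T_1)$ satisfies {\rm(\ref{monotone})}, has minimal Maslov number
$2$, and has $QH(T_1)\neq0$. Moreover, it admits an idempotent $e$ as in Lemma
\ref{bound}.
\end{lemma}

\begin{proof}
Write $M=M_R$ and $L=T_1$, and let $E\cong\C P^{n-1}$ be the exceptional divisor.
Every spherical class in $H_2(M;\Z)$ is a multiple of the class of a line in $E$.
On this line both $\omega$ and $c_1$ equal $n-1$, so $N=n-1$. Each coordinate
circle of $L$ bounds a disc in $W_R$, of area $1$ and Maslov index $2$. This
proves (\ref{monotone}), and shows that the minimal Maslov number is $2$.

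We use the usual K\"ahler model of the blow-up (\cite{MS}, Section 7.1). Thus $M$
is the complex blow-up of the torus at the origin, and the K\"ahler form is the
flat one outside $\{\pi|z|^2\leqslant n-\frac12\}$.

\smallskip

\noindent\textbf{Claim 1:} $QH(L)\neq0$ and $[E]\bullet[L]=t[L]$.

\smallskip

Let $w$ be a holomorphic disc in $M$ with boundary on $L$. Blow it down and lift
it to $\C^n$ so that its boundary lies on $T_1$. Up to a constant factor, its
coordinates are Blaschke products, say of degrees $d_1,\dots,d_n$. In particular
it stays in the polydisc $\{\pi|z_j|^2\leqslant1\}\subset Q_R$. The intersection
number $k=w\cdot E$ is the number of common zeros of the coordinates, counted
with multiplicity. Hence $k\leqslant\min d_j$, and
$$\mu(w)=2\sum_jd_j-2(n-1)k=2\Big(k+\sum_j(d_j-k)\Big).$$
So there are exactly $n+1$ classes of holomorphic discs of Maslov index $2$. In
$n$ of them, one $d_j$ equals $1$, the others vanish, and $k=0$. In the last one,
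$d_1=\cdots=d_n=k=1$. In each class, exactly one unparametrized disc has its
boundary passing through a given point of $L$.

These discs are regular. Indeed, a neighborhood of them is biholomorphic to an
open subset of the toric one-point blow-up of $\C P^n$, in such a way that $L$
becomes a free torus orbit, and holomorphic discs with boundary on such an orbit
are regular by Cho and Oh \cite{CO}.

The boundaries of the $n+1$ discs are the $n$ coordinate circles and their sum,
so they add up to zero in $H_1(L;\Z_2)$. For a monotone torus of minimal Maslov
number $2$, this condition implies $QH(L)\neq0$ (\cite{BC}, Section 6.1).

For degree reasons, $[E]\bullet[L]$ consists of a classical term and a multiple
of $t[L]$. The classical term vanishes since $E\cap L=\emptyset$. By the
definition of the module action, the coefficient of $t[L]$ is the sum of
$w\cdot E$ over the discs of Maslov index $2$ through a point of $L$. This sum is
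$1$, which proves the claim.

\smallskip

\noindent\textbf{Claim 2:} Put $x=[E]$. Then $e=s^{-2}x^{*(2n-2)}$ is an
idempotent of degree $2n$, and every non-zero homogeneous element of $e*QH(M)$ is
invertible in $e*QH(M)$.

\smallskip

This is McDuff's computation (cf.\ \cite{Mc09}). Let $x^j$ denote the classical
intersection powers, so that $x^n=[pt]$. The group $H_*(M)$ is spanned by $[M]$,
by $x,\dots,x^{n-1}$, and by classes $y$ of cycles disjoint from $E$. All
non-constant holomorphic spheres lie in $E$. So Gromov--Witten invariants in
non-zero classes vanish as soon as one insertion is such a class $y$, and
$x*y=0$. In particular $x*[pt]=0$.

By degree considerations, the only remaining quantum correction to $x*x^j$ for
$1\leqslant j\leqslant n-1$ is the invariant $\langle x,x^{n-1},x^{n-1}\rangle$
in the class of a line in $E$. These lines are regular, since the normal bundle
of $E$ has degree $-1$ on them. The class $x^{n-1}$ is that of a line, which has
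odd intersection number with $E$. So modulo $2$ the invariant is the number of
lines through two points of $E$, which is $1$. Therefore
$$x*x^j=x^{j+1}\quad(1\leqslant j\leqslant n-2),\qquad x*x^{n-1}=[pt]+sx.$$
It follows that $x^{*(n+1)}=s\,x^{*2}$.

Consequently, the ideal $\mathfrak a=x^{*2}*QH(M)$ is spanned by the monomials
$s^kx^{*j}$ with $k\in\Z$ and $2\leqslant j\leqslant n$, and $x^{*(n-1)}$ acts on
$\mathfrak a$ as multiplication by $s$. Hence $e\in\mathfrak a$ is a unit element
for $\mathfrak a$, we have $\mathfrak a=e*QH(M)$, and each of these monomials is
invertible in $\mathfrak a$. Their degrees $2n-2j-2k(n-1)$ are pairwise distinct,
so they are the only non-zero homogeneous elements of $\mathfrak a$. This proves
the claim.

\smallskip

Finally, Claim 1 gives $e\bullet[L]=t^{-2(n-1)}t^{2n-2}[L]=[L]$.
\end{proof}

We can now verify the hypothesis of Theorem \ref{criterion}.

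\begin{lemma}\label{exists}
Let $\Omega$ be $B$ or $X$. Then the tori $\{T_a\}_{a\in I_\Omega}$ in $\Omega$
have a spectral family, with $D=2n$.
\end{lemma}

\begin{proof}
For $H\in\cH(\Omega)$ and $a\in I_\Omega$, put
$$H^a(t,z)=a^{-1}H(t,\sqrt a\,z).$$
The flow of $H^a$ is conjugate to that of $H$ by the dilation
$z\mapsto\sqrt a\,z$, which takes $T_1$ to $T_a$. We have
$(F\#G)^a=F^a\#G^a$.

Suppose first that $\Omega=B$. Since $1/a<n+1$, the function $H^a$ has compact
support in $\{\pi|z|^2<n+1\}$, and it extends by zero to $\C P^n$. Set
$$\ell_a(H)=a\,\ell(H^a).$$
Property (a) follows from Lemma \ref{bound}, as $a<1$. Property (b) follows from
Theorem \ref{LZ}(i) and (ii).

To prove (c), let $\lambda$ be a primitive of the standard form on $\R^{2n}$, and
consider the function
$$A_H(z)=\int_0^1\big(H_t-\lambda(X_{H_t})\big)(\phi^t_H(z))\,dt.$$
It satisfies $dA_H=\lambda-(\phi_H^1)^*\lambda$. Assume that $\phi_H^1$ fixes
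$\bigcup_{a\in J'}T_a$ pointwise. This set is a connected submanifold with
boundary, so $A_H$ is equal to a constant $A$ on it.

For $a\in J'$, every trajectory of $H^a$ starting on $T_1$ is a loop. If we cap
it by a disc inside $\{\pi|z|^2<n+1\}$, its action is $A/a$. By
(\ref{monotone}), any other capping changes the action by an integer. So Theorem
\ref{LZ}(iv) gives
$$\ell(H^a)-A/a\in\Z\qquad\text{for all }a\in J'.$$
The left hand side is continuous in $a$ by Theorem \ref{LZ}(i). Hence it is a
constant $m$, and $\ell_a(H)=A+ma$ on $J'$. This is (c).

Now let $\Omega=X$. Since $1/a>n-1$, for each $H$ and all sufficiently large $R$
the functions $H^a$, $a\in I_X$, all have compact support in $W_R$. Extend them
by zero to $M_R$, and set $\ell^R_a(H)=a\,\ell(H^a)$, computed for the pair
$(M_R,T_1)$. By Lemmas \ref{bound} and \ref{blowup}, the arguments above apply to
$\ell^R_a$, with the loops now capped inside the simply connected set $W_R$. So
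for given Hamiltonians, (a), (b) and (c) hold for $\ell_a^R$ once $R$ is large,
with $D=2n$ independently of $R$.

Fix a non-principal ultrafilter on $\N$. Let $\ell_a(H)$ be the limit along this
ultrafilter of the sequence $\ell_a^R(H)$, which is bounded by $\max|H|$.
Properties (a) and (b) pass to the limit. So does (c), since a pointwise limit of
affine functions is affine.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $U\subset\Omega$, $J$ and $a_*$ be as in Definition \ref{admissible}.
Extension by zero embeds $\cH(U)$ in $\cH(\Omega)$. So Lemma \ref{exists} gives a
spectral family for the tori $\{T_a\}_{a\in J}$ in $U$. Choose distinct
$a_k\in J$ converging to $a_*$. A compact subset of $U$ has positive distance
from $T_{a_*}$, so it meets only finitely many $T_{a_k}$. Theorem
\ref{criterion} now provides $\Phi$. The last assertion holds because $B$ and $X$
are simply connected, so that $\Symp_0=\Ham$ for both.
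\end{proof}

\begin{proof}[Proof of Corollary \ref{twists}]
Choose distinct $a_k\in I_\Omega$ with $a_k\to1/n$ and $|h(na_k)|\to\infty$, and
use them to define $\Phi$. The flow of a radial Hamiltonian preserves $|z|$. So
on $K_{a_k}$ the map $\phi$ agrees with the time-1 map of a compactly supported
radial Hamiltonian which coincides with $h(\pi|z|^2)$ near $K_{a_k}$. By property
(b) and (\ref{choice}), the number $q_{a_k}(\phi)$ is within $CD$ of
$$h(na_k)-(1-\sigma_{a_k})h(nb)-\sigma_{a_k}h(nb').$$
This sequence is unbounded, so $\Phi(\phi)\neq0$.
\end{proof}

\section{Quasi-morphisms and commutators}\label{further}

This section has two parts. We first homogenize the functions $q_a$, and then
turn to the standard $\R^{2n}$.

\subsection{Quasi-morphisms on $\G(U)$}
Let $U$ be admissible. We keep the notation of the proof of Theorem
\ref{criterion}, with $L_a=T_a$.

\begin{proof}[Proof of Theorem \ref{qm}]
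By (\ref{defect}), the limit $\overline q_a(\phi)=\lim_{k\to\infty}q_a(\phi^k)/k$
exists and defines a homogeneous quasi-morphism on $\G(U)$.

Take distinct numbers $p_1,\dots,p_r\in J\setminus\{b,b'\}$. For each $i$ choose
a smooth function $F_i$ which equals $1$ on $T_{p_i}$ and has zero integral. We
require it to be supported in a connected neighborhood of $T_{p_i}$ which avoids
$T_b$, $T_{b'}$ and the other $T_{p_j}$. The map $f_i=\phi^1_{F_i}$ has zero
Calabi invariant, so by \cite{Ban} it lies in the commutator subgroup of
$\Ham_c(U)$.

Property (b) gives $\nu_{p_j}(kF_i)=k\delta_{ij}$. Together with (\ref{choice}),
this shows that $\overline q_{p_j}(f_i)=\delta_{ij}$, which proves linear
independence. Finally, a homogeneous quasi-morphism of defect $\Delta$ is bounded
by $2g\Delta$ on products of $g$ commutators. Hence the commutator length of
$f_i^k$ in $\G(U)$ grows linearly in $k$.
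\end{proof}

\begin{rmk}\rm
Let $a\in J\setminus\{b,b'\}$, and let $\Delta>0$ bound the defect of
$\overline q_a$. Put $\rho(id)=0$, and $\rho(\phi)=\Delta+|\overline q_a(\phi)|$
for $\phi\neq id$. Then $\rho(\phi\psi^{-1})$ is a bi-invariant metric on
$\G(U)$. It is unbounded already on the commutator subgroup of $\Ham_c(U)$.
\end{rmk}

\subsection{Commutators in $\Symp(\R^{2n})$}
Write $z_j=x_j+iy_j$ and $r_j=\pi|z_j|^2$. The following lemma is a version of
the classical infinite repetition trick.

\begin{lemma}\label{halfspace}
If $\phi\in\Symp(\R^{2n})$ is the identity on $\{x_1\geqslant0\}$, then $\phi$ is
a commutator in $\Symp(\R^{2n})$.
\end{lemma}

\begin{proof}
We first find $\theta\in\Symp(\R^2)$ which maps the half-plane
$\{x\leqslant0\}$ into
$$S=\{(x,y)\mid x\geqslant1,\ x\leqslant y\leqslant3x\}.$$
Choose a vector field on the unit circle whose time-1 map takes the closed left
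semicircle into the arc of directions of $S$. It lifts to a Hamiltonian flow on
$\R^2\setminus\{0\}$ which commutes with dilations, and whose Hamiltonian is
homogeneous of degree $2$. Up to time $1$, this flow changes distances to the
origin by a bounded factor. Cut off the Hamiltonian near the origin. For large
$c$, the resulting time-1 map takes $\{x\leqslant-c\}$ into $S$. Precomposing
with a translation gives $\theta$.

After conjugating by $\theta\times id$, we may assume that $\phi$ is supported in
$S\times\R^{2n-2}$. Let $g$ be the linear symplectomorphism which doubles $x_1$,
halves $y_1$ and fixes the other coordinates. The sets $g^k(S\times\R^{2n-2})$,
$k\geqslant0$, are pairwise disjoint, because $g$ divides $y_1/x_1$ by $4$. They
form a locally finite family, because $x_1\geqslant2^k$ on the $k$-th set. Hence
$\psi=\prod_{k\geqslant0}g^k\phi g^{-k}$ is a symplectomorphism, and
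$\phi=\psi g\psi^{-1}g^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{standard}]
Let $\chi:\R\to[0,1]$ be smooth, with $\chi=1$ on $(-\infty,-1]$ and $\chi=0$ on
$[1,\infty)$. Write $h(r_1,\dots,r_n)=F+G$, where
$F=\chi(r_1-r_2)\,h(r_1,\dots,r_n)$. Both $F$ and $G$ are functions of
$r_1,\dots,r_n$, so their flows are complete and commute. It is therefore enough
to show that $\phi_F^1$ and $\phi_G^1$ are commutators.

The map $\phi_F^1$ is the identity on $\{r_1\geqslant1+r_2\}$. The flow of the
Hamiltonian $-y_1(1+r_2)$ is complete. Its time-1 map $\tau$ preserves $r_2$ and
sends $x_1$ to $x_1+1+r_2$. Hence $\tau$ takes $\{x_1\geqslant0\}$ into
$\{r_1\geqslant1+r_2\}$, and Lemma \ref{halfspace} applies to
$\tau^{-1}\phi_F^1\tau$. For $\phi_G^1$, exchange the roles of $z_1$ and $z_2$.
\end{proof}

By Lemma \ref{halfspace}, a positive answer to the following question would show
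that $\Symp(\R^{2n})$ is perfect. We have not been able to decide it.

\begin{question}
Let $n\geqslant2$. Is $\Symp(\R^{2n})$ normally generated by the maps which are
the identity on a half-space?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ban} A. Banyaga, Sur la structure du groupe des diff\'eomorphismes qui
pr\'eservent une forme symplectique, {\it Comment. Math. Helv.} {\bf 53},
174--227 (1978)

\bibitem{BC} P. Biran and O. Cornea, Rigidity and uniruling for Lagrangian
submanifolds, {\it Geom. Topol.} {\bf 13}, 2881--2989 (2009)

\bibitem{BEP} P. Biran, M. Entov and L. Polterovich, Calabi quasimorphisms for
the symplectic ball, {\it Commun. Contemp. Math.} {\bf 6}, 793--802 (2004)

\bibitem{CO} C.-H. Cho and Y.-G. Oh, Floer cohomology and disc instantons of
Lagrangian torus fibers in Fano toric manifolds, {\it Asian J. Math.} {\bf 10},
773--814 (2006)

\bibitem{CHMSS} D. Cristofaro-Gardiner, V. Humili\`ere, C. Y. Mak, S. Seyfaddini
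and I. Smith, Quantitative Heegaard Floer cohomology and the Calabi invariant,
{\it Forum Math. Pi} {\bf 10}, e27 (2022)

\bibitem{CHS} D. Cristofaro-Gardiner, V. Humili\`ere and S. Seyfaddini, PFH
spectral invariants on the two-sphere and the large scale geometry of Hofer's
metric, {\it J. Eur. Math. Soc.} {\bf 26} (2024), arXiv:2102.04404

\bibitem{EP03} M. Entov and L. Polterovich, Calabi quasimorphism and quantum
homology, {\it Int. Math. Res. Not.}, no. 30, 1635--1676 (2003)

\bibitem{EP08} M. Entov and L. Polterovich, Symplectic quasi-states and
semi-simplicity of quantum homology, in {\it Toric topology}, Contemp. Math.
{\bf 460}, 47--70 (2008)

\bibitem{EP09} M. Entov and L. Polterovich, Rigid subsets of symplectic
manifolds, {\it Compos. Math.} {\bf 145}, 773--826 (2009)

\bibitem{Gi} J. Giblin, Simplicity of $QC(S^n)$ and $LIP(S^n)$,
arXiv:math/0506599 (2005)

\bibitem{Kh} M. Khanevsky, Hofer's metric on the space of diameters,
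{\it J. Topol. Anal.} {\bf 1}, 407--416 (2009)

\bibitem{KS} A. Kislev and E. Shelukhin, Bounds on spectral norms and barcodes,
{\it Geom. Topol.} {\bf 25}, 3257--3350 (2021)

\bibitem{La} S. Lanzat, Quasi-morphisms and symplectic quasi-states for convex
symplectic manifolds, {\it Int. Math. Res. Not.}, no. 23, 5321--5365 (2013)

\bibitem{LZ} R. Leclercq and F. Zapolsky, Spectral invariants for monotone
Lagrangians, {\it J. Topol. Anal.} {\bf 10}, 627--700 (2018)

\bibitem{Mc80} D. McDuff, On the group of volume-preserving diffeomorphisms of
$\R^n$, {\it Trans. Amer. Math. Soc.} {\bf 261}, 103--113 (1980)

\bibitem{Mc91} D. McDuff, Blow ups and symplectic embeddings in dimension 4,
{\it Topology} {\bf 30}, 409--421 (1991)

\bibitem{Mc09} D. McDuff, Hamiltonian $S^1$-manifolds are uniruled,
{\it Duke Math. J.} {\bf 146}, 449--507 (2009)

\bibitem{MS} D. McDuff and D. Salamon, {\it Introduction to symplectic topology},
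third edition, Oxford University Press (2017)

\bibitem{PS} L. Polterovich and E. Shelukhin, Lagrangian configurations and
Hamiltonian maps, {\it Compos. Math.} {\bf 159}, 2483--2520 (2023)

\bibitem{Se} S. Seyfaddini, Unboundedness of the Lagrangian Hofer distance in the
Euclidean ball, {\it Electron. Res. Announc. Math. Sci.} {\bf 21}, 1--7 (2014)

\end{thebibliography}
\end{document}
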